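# A short proof of the Bubboloni–Gori theorem on symmetric majority rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bubboloni and Gori determined when a minimal majority rule can be anonymous within subcommittees, neutral within subclasses and reversal symmetric. We give a self-contained proof of about one page. The main step is to hold a Borda election in which the voters are the rankings allowed by the majority principle. This turns any symmetric rule into a minimal majority rule with the same symmetries. What remains is an orbit count. The same step proves their theorem for arbitrary symmetry groups.

## 1. The theorem

Let $H=\{1,\dots,h\}$ be the voters and $N=\{1,\dots,n\}$ the alternatives, with $h,n\ge2$. A *ranking* is a strict linear order $r\subseteq N\times N$, where $(x,y)\in r$ means that $x$ is above $y$. Let $L$ be the set of rankings. A *profile* is an element $p\in L^H$, and a *rule* is a map $F:L^H\to L$.

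**Majority.** For an integer $\nu$ with $h/2<\nu\le h$, let $M_\nu(p)$ be the set of pairs $(x,y)$ such that at least $\nu$ voters put $x$ above $y$. Take the least such $\nu$ for which $M_\nu(p)$ is contained in some ranking. It exists because $M_h(p)\subseteq p_1$. For this $\nu$, put
$$M(p)=M_\nu(p),\qquad E(p)=\{r\in L: r\supseteq M(p)\}\neq\varnothing .$$
A *minimal majority rule* is a rule with $F(p)\in E(p)$ for all $p$.

**Symmetry.** The group $\Gamma=S_n\times\{\pm1\}$ acts on binary relations on $N$, and in particular on $L$. The element $(\psi,\varepsilon)$ renames each $x$ as $\psi x$ and, if $\varepsilon=-1$, reverses every pair. Note that $(\psi,+1)$ fixes no ranking unless $\psi=\mathrm{id}$, and that $(\mathrm{id},-1)$ fixes no ranking.

Let $G=S_h\times\Gamma$. An element $g=(\varphi,k)$ acts on relations as $k$ does, and on profiles by $(gp)_{\varphi(i)}=kp_i$. For a subgroup $U\le G$, a rule is *$U$-symmetric* if
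$$F(gp)=gF(p)\qquad\text{for all }g\in U,\ p\in L^H .$$

Partition $H$ into subcommittees of sizes $b_1,\dots,b_s$, and $N$ into subclasses of sizes $c_1,\dots,c_t$. Let $V\le S_h$ consist of the permutations preserving each subcommittee, and $W\le S_n$ of those preserving each subclass. Regard $V$, $W$ and $\{\pm1\}$ as subgroups of $G$. Symmetry under them is called, respectively, *anonymity within subcommittees*, *neutrality within subclasses* and *reversal symmetry*.

**Theorem A** (Bubboloni and Gori [3, Theorems A and 15]). *Let $d=\gcd(b_1,\dots,b_s)$.*

*(i) There is a minimal majority rule that is anonymous within subcommittees and neutral within subclasses if and only if*
$$\gcd\bigl(d,\operatorname{lcm}(c_1!,\dots,c_t!)\bigr)=1 .$$

*(ii) There is such a rule that is also reversal symmetric if and only if*
$$\gcd\bigl(d,\operatorname{lcm}(2,c_1!,\dots,c_t!)\bigr)=1 .$$

## 2. Earlier work and what is new

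The condition $\gcd(h,n!)=1$ goes back to Moulin [7], for anonymous, neutral and efficient choice of a single winner. Bubboloni and Gori treated the case $s=t=1$ of Theorem A in [1, 2] and proved the full theorem in [3]. They later studied resolute refinements of general correspondences [4, 5], building on the theory of regular groups introduced in [3]. Doğan and Giritligil [6] and Xia [9] developed tie-breaking methods that preserve anonymity and neutrality. Xia works with stabilizers of vote tallies, as we do below.

The difficulty in Theorem A is to combine majority with reversal. A profile may be fixed by a symmetry that reverses rankings. The outcome must then be fixed by that symmetry and also lie in $E(p)$.

The simplest earlier proof of the full theorem that I know is the one in [3]. After reducing the problem to orbit representatives, it has two substantial parts. We replace both.

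1. **Majority.** Section 8 of [3] constructs a fixed element of $E(p)$. It studies chains in the majority relation, identifies alternatives forced into the upper half of the ranking, completes that half, and reflects it. This takes five lemmas and a final check of eight cases. We replace it by the single formula (2) below, which needs no chains and no case analysis.

2. **Arithmetic.** Sections 5 and 6 of [3] characterize regular groups by cycle types and prime powers, and then specialize to partitions (Theorem 12, Lemma 13 and Theorem 14). We replace this by one divisibility observation, used twice.

The new contribution is the proof, chiefly Lemma 1. Its ingredients are classical: the Borda count, breaking ties by a given ranking, and averaging positions over linear extensions (see Winkler [8]). Lemma 2 is the standard way to construct equivariant maps, also used in [2, 3, 9]. The proof assumes only elementary facts about group actions and Lagrange's theorem.

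Section 3 is the entire proof of Theorem A. Sections 4 and 5 are supplements: they recover the existence theorems of [3] for arbitrary groups and give a polynomial-time rule.

## 3. The proof

**Lemma 1.** *Let $U\le G$. If there is a $U$-symmetric rule $T$, then there is a $U$-symmetric minimal majority rule.*

*Proof.* For a ranking $r$, let $\beta_r(x)$ be the number of alternatives below $x$ minus the number above $x$. Then $x$ is above $y$ exactly when $\beta_r(x)>\beta_r(y)$. For $g=(\varphi,\psi,\varepsilon)\in G$ we have
$$\beta_{gr}(\psi x)=\varepsilon\,\beta_r(x),\qquad E(gp)=gE(p).\tag{1}$$
The first identity is immediate. The second holds because $M_\nu(gp)=gM_\nu(p)$ for every $\nu$, and $g$ permutes $L$ and preserves inclusion of relations.

Let $F(p)$ list the alternatives in decreasing lexicographic order of the pairs
$$v_p(x)=\Bigl(\ \sum_{r\in E(p)}\beta_r(x),\ \ \beta_{T(p)}(x)\Bigr).\tag{2}$$
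The second coordinates are distinct, so $F(p)$ is a ranking.

If $(x,y)\in M(p)$, then every ranking in the nonempty set $E(p)$ puts $x$ above $y$, so $x$ has the larger first coordinate. Hence $F(p)\in E(p)$.

If $g\in U$, then (1) and $T(gp)=gT(p)$ give $v_{gp}(\psi x)=\varepsilon\,v_p(x)$. Negation reverses the lexicographic order, so $F(gp)=gF(p)$. ∎

**Lemma 2.** *Let a group $K$ act on finite sets $X$ and $Y$. There is a map $f:X\to Y$ with $f(kx)=kf(x)$ for all $k,x$ if and only if the stabilizer $K_x$ of each $x\in X$ fixes some point of $Y$.*

*Proof.* If $f$ exists, then $K_x$ fixes $f(x)$. Conversely, choose one $x$ in each orbit, choose $y_x\in Y$ fixed by $K_x$, and set $f(kx)=ky_x$. This is well defined: if $kx=k'x$, then $k^{-1}k'\in K_x$, so $ky_x=k'y_x$. It commutes with $K$ by construction. ∎

**Proof of Theorem A.** Put $K=W\times\{+1\}$ in case (i), and $K=W\times\{\pm1\}$ in case (ii). The required symmetries amount to $(V\times K)$-symmetry. Since $|W|=c_1!\cdots c_t!$, the arithmetic condition in both cases says that
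$$\gcd(d,|K|)=1 .$$

*Necessity.* Suppose that a prime $\pi$ divides both $d$ and $|K|$. If some subclass has at least $\pi$ elements, let $k=(\psi,+1)$, where $\psi$ is a $\pi$-cycle in that subclass. Otherwise we are in case (ii) with $\pi=2$, and we let $k=(\mathrm{id},-1)$. Either way, $k\in K$ has order $\pi$ and fixes no ranking.

Fix $r\in L$. Split every subcommittee into $\pi$ equal parts, voting $r,kr,\dots,k^{\pi-1}r$ respectively. Applying $k$ to this profile $p$ only rearranges the ballots within subcommittees. A $(V\times K)$-symmetric rule would therefore satisfy $kF(p)=F(kp)=F(p)$, which is impossible.

*Sufficiency.* Suppose that $\gcd(d,|K|)=1$. The *tally* of a profile is $m=(m_1,\dots,m_s)$, where $m_j(r)$ is the number of voters in subcommittee $j$ who vote $r$. The group $K$ acts on tallies by $(km)_j(kr)=m_j(r)$. Let $S\le K$ be the stabilizer of a tally $m$. We show that $S$ fixes a ranking.

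Observe that **no nontrivial subgroup $A\le S$ acts freely on $L$.** Indeed, if $A$ acts freely, all its orbits have size $|A|$. Each $m_j$ is constant on these orbits, so $|A|$ divides $\sum_r m_j(r)=b_j$. Thus $|A|$ divides both $d$ and $|K|$, and $|A|=1$.

The kernel of the projection $S\to\{\pm1\}$ acts freely on $L$, so it is trivial. Hence $|S|\le2$. If $|S|=1$, then $S$ fixes every ranking. If $|S|=2$, then $S$ does not act freely, so its nonidentity element fixes a ranking.

Lemma 2 now gives a map $f$ from tallies to rankings that commutes with $K$. Elements of $V$ do not change tallies, so $T(p)=f(\text{tally of }p)$ is a $(V\times K)$-symmetric rule. Lemma 1 completes the proof. ∎

**Example.** Take five voters with ballots $123,123,312,312,231$, written from best to worst. Simple majority is cyclic, and $M(p)=M_4(p)=\{(1,2)\}$. The tally is fixed by exchanging $1$ and $2$ and reversing. A fully symmetric rule must therefore return $132$ or $231$, and the second choice violates the majority principle. Here $E(p)=\{123,132,312\}$. The first coordinates in (2) are $4,-4,0$ for the alternatives $1,2,3$, so $F(p)=132$.

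## 4. Arbitrary symmetry groups

Let $\rho_0\in S_n$ be the permutation $i\mapsto n+1-i$. Following [3], call $U\le G$ *regular* if, for each profile $p$, there is a conjugate $\psi_*$ of $\rho_0$ such that the stabilizer $U_p$ satisfies
$$U_p\subseteq S_h\times\{(\mathrm{id},+1),(\psi_*,-1)\}.$$

**Theorem B** ([3, Theorems 7 and 11]). *For $U\le G$ the following are equivalent:*

*(a) there is a $U$-symmetric minimal majority rule;*

*(b) there is a $U$-symmetric rule;*

*(c) $U$ is regular.*

*In that case the number of $U$-symmetric rules is divisible by $e^R$, where $e=2^{\lfloor n/2\rfloor}\lfloor n/2\rfloor!$ and $R$ is the number of $U$-orbits of profiles.*

*Proof.* Lemma 1 shows that (a) and (b) are equivalent.

If a ranking $r$ lists the alternatives as $x_1,\dots,x_n$, its stabilizer in $\Gamma$ is $\{(\mathrm{id},+1),(\psi_r,-1)\}$, where $\psi_r(x_i)=x_{n+1-i}$. The permutations $\psi_r$ are exactly the conjugates of $\rho_0$. So (c) says that every $U_p$ fixes a ranking, which is equivalent to (b) by Lemma 2.

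For the count, each conjugate of $\rho_0$ equals $\psi_r$ for exactly $e$ rankings $r$: order its $\lfloor n/2\rfloor$ transposed pairs and choose the upper member of each. In particular $e$ divides $n!$. If $U$ is regular, each $U_p$ thus fixes either $n!$ or $e$ rankings. By the proof of Lemma 2, a $U$-symmetric rule amounts to a free choice of one such ranking at each of the $R$ orbit representatives. ∎

## 5. A polynomial-time version

**Proposition C.** *Whenever Theorem A provides a rule, there is one computable in time polynomial in $h$ and $n$.*

*Proof.* We make both steps of Section 3 efficient.

*The rule $T$.* We choose orbit representatives lexicographically, in the spirit of Xia [9]. Store a tally as one lexicographically ordered list of ballots per subcommittee. The orbit count in Section 3 is unchanged if $L$ is replaced by the nonempty $S$-invariant set of rankings actually cast. So the stabilizer of a tally fixes a cast ranking.

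Call a ranking *standard* if it lists each subclass in increasing numerical order. For each ranking $r$ and each sign allowed in $K$, exactly one element of $K$ with that sign makes $r$ standard. Given the tally $m$ of $p$, we can therefore list all tallies in its orbit in which a standard ranking is cast. There are between $1$ and $2h$ of them. Take the lexicographically least, $m^*=km$, as the representative of the orbit.

An element of the stabilizer of $m^*$ is determined by its sign and by the image of one cast ranking, and that image must also be cast. So the stabilizer is found by testing at most $2h$ candidates. Let $r^*$ be the least ranking that is cast in $m^*$ and fixed by this stabilizer. With these choices, Lemma 2 gives $T(p)=k^{-1}r^*$.

*The score.* A relation is contained in a ranking exactly when it is acyclic, so $M(p)$ is computable in polynomial time. Write $\to$ for its transitive closure, and replace the first coordinate of (2) by the Copeland score
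$$\sigma_p(x)=|\{z:x\to z\}|-|\{z:z\to x\}| .$$
Let $(x,y)\in M(p)$. Every successor of $y$ is a successor of $x$, and $y$ is a successor of $x$ but not of itself. Every predecessor of $x$ is a predecessor of $y$. Hence $\sigma_p(x)>\sigma_p(y)$. Also, $M(gp)=gM(p)$ gives $\sigma_{gp}(\psi x)=\varepsilon\,\sigma_p(x)$. These are the only two properties of the first coordinate used in Lemma 1. ∎
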